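# Stable matching with ties: a short proof of the logarithmic share guarantee, with the sharp constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Mauras, Merlis and Perchet proved that in a market with $N$ workers whose preferences may have ties, some lottery over internally stable matchings gives every worker a $1/O(\log N)$ fraction of her best utility in any stable matching. We give a two-paragraph proof: take a random set of stable matchings, and let each worker who has a unique favourite among them keep her job from it. The proof uses no job duplication, no conflict forest and no induction. It also improves the ratio from $\lfloor\log_2N\rfloor+2$ to the harmonic number $H_N\le 1+\ln N$. Separately, we reduce the analysis of their polynomial-time algorithm to one counting inequality, and we show that the worst-case ratio is $(1+o(1))\ln N$.

## 1. Introduction

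### The model

We use the model of [8]. There are $N$ workers and $K$ jobs. Each job $a$ has a strict ranking $\succ_a$ of the workers and prefers any worker to being vacant. Worker $w$ has utility $U(w,a)\ge0$ for job $a$, with ties allowed, and utility $U(w,\bot)=0$ for being unmatched. She *accepts* $a$ if $U(w,a)>0$. Matchings use only accepted pairs.

A pair $(w,a)$ *blocks* a matching $\mu$ if $w\succ_a\mu(a)$ and $U(w,a)>U(w,\mu(w))$. A matching is *stable* if no pair blocks it. It is *internally stable* if no pair consisting of a matched worker and a matched job blocks it. A stable matching always exists, and can be found in polynomial time by breaking ties and running the Gale–Shapley algorithm [5].

The *optimal stable share* of $w$ is
$$U^*(w)=\max\{U(w,\mu(w)):\mu\text{ stable}\}.$$
A stable matching that attains this maximum is *optimal for $w$*.

Let $R_{\mathcal I}$ be the least $R$ for which some lottery over internally stable matchings gives every worker $w$ expected utility at least $U^*(w)/R$. Define $R_{\mathcal M}$ in the same way using all matchings, so that $R_{\mathcal M}\le R_{\mathcal I}$. We write $[n]=\{1,\dots,n\}$ and $H_n=1+\frac12+\dots+\frac1n$.

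### Previous results

The main theorem of Lin, Mauras, Merlis and Perchet [8, Theorem 3] is that $R_{\mathcal I}=O(\log N)$. Their proof gives $R_{\mathcal I}\le\lfloor\log_2N\rfloor+2$, and a footnote sketches $\lfloor\log_2N\rfloor+1$. The proof has three stages:

1. Duplicate every job and run Gale–Shapley with a lexicographic tie-breaking rule.
2. Compare the result with an arbitrary stable matching through a directed forest of conflicts.
3. Show by induction that the subtrees of this forest grow exponentially.

This yields a polynomial-time algorithm. A second forest argument extends it to $\varepsilon$-stability [8, Theorem 5]. They also construct markets with $R_{\mathcal M}\ge(\frac12-o(1))\log_2N$ [8, Theorem 2].

The later paper [9] uses the oracle with the same factor $\lfloor\log_2N\rfloor+2$. I know of no other proof of the theorem and no better bounds.

### What is new

The main contribution is the proof, in Section 2, of the following theorem.

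**Theorem 1.** *Every market has a lottery over internally stable matchings in which each worker $w$ receives utility $U^*(w)$ with probability at least $1/H_N$. In particular, $R_{\mathcal I}\le H_N\le1+\ln N$.*

Since $H_N\le\lfloor\log_2N\rfloor+1$ for every $N$, this contains Theorem 3 of [8], including the footnoted improvement. The only outside fact it uses is the existence of a stable matching, which is already needed to define $U^*$.

The remaining sections are independent of Section 2.

* The lottery of Theorem 1 starts from optimal stable matchings, so it is not by itself an efficient algorithm. Section 3 covers the algorithmic form of the result. It proves the guarantees of both algorithms of [8] at once, with one counting inequality in place of the forests (Theorem 2). The same count gives ratio $\ln N+2$ in polynomial time (Proposition 3).
* Section 4 proves the lower bound $(1-o(1))\ln N$ (Theorem 4). This closes the factor-two gap between the upper and lower bounds of [8].

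The bandit results of [8] are not treated here.

### Sources of the ideas

Step 1 of the main proof adapts Conway's observation that, without ties, giving each worker the better of her jobs in two stable matchings yields a stable matching (see [6]). Isolating one element of a set by sampling at a random scale is a standard device [10, 3]. The exact identity in Step 2 is equivalent to a binomial identity used by Brian and Larson [2] for hypergraph partitions. We prove it by symmetry.

Asinowski, Keszegh and Miltzow [1] proved a related harmonic bound on the number of houses used by Pareto optimal matchings. The construction in Section 4 is close to their example with $k!$ applicants. The idea of iterating a $t$-fold harmonic gadget comes from the "Lubell frame" lower bound for the Brian–Larson problem [4].

## 2. Proof of Theorem 1

For each $i\in[N]$, fix a stable matching $\mu_i$ that is optimal for the $i$-th worker. The list may contain repetitions.

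> **The lottery.** Draw $k\in[N]$ with probability $1/(kH_N)$, and then a uniformly random $k$-element set $S\subseteq[N]$. For each worker $w$, if exactly one index $i\in S$ maximises $U(w,\mu_i(w))$ over $S$, put $\nu(w)=\mu_i(w)$. Otherwise leave $w$ unmatched.

**Step 1: $\nu$ is an internally stable matching.** Suppose that distinct workers $w,w'$ receive the jobs $\nu(w)=\mu_i(w)$ and $\nu(w')=\mu_j(w')=a$, and that $w\succ_a w'$. By the stability of $\mu_j$ and the choice of $i$,
$$U(w,a)\le U(w,\mu_j(w))\le U(w,\nu(w)).\tag{1}$$
If $i\ne j$, the second inequality is strict, so $\nu(w)\ne a$. If $i=j$, then $\nu(w)\ne a$ because $\mu_j$ is a matching. Of two workers sharing a job, one would outrank the other there, so no job is shared and $\nu$ is a matching. By (1), no matched worker blocks $\nu$ with a matched job.

**Step 2: each worker $w$ receives $U^*(w)$ with probability at least $1/H_N$.** Let $B\neq\emptyset$ be the set of indices $i$ such that $\mu_i$ is optimal for $w$. She receives $U^*(w)$ whenever $|S\cap B|=1$. Generate $S$ as the first $k$ entries of a uniformly random ordering of $[N]$, independent of $k$. Let $T$ be the position of the first element of $B$ in this ordering. Let $p_k$ be the probability that the first $k$ entries contain exactly one element of $B$. Given that event, this element is equally likely to be in any of the $k$ positions, so $\Pr[T=k]=p_k/k$. Therefore
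$$\Pr\big[\,|S\cap B|=1\,\big]=\sum_{k=1}^N\frac{p_k}{kH_N}=\frac1{H_N}\sum_{k=1}^N\Pr[T=k]=\frac1{H_N}.\qquad\blacksquare$$

## 3. The algorithmic form

For $\varepsilon\ge0$, a matching $\mu$ is *$\varepsilon$-stable* if $w\succ_a\mu(a)$ always implies $U(w,a)\le U(w,\mu(w))+\varepsilon$. Let $U^*_\varepsilon(w)$ be the largest utility of $w$ in an $\varepsilon$-stable matching. Thus $U_0^*=U^*$.

The following is Algorithm 2 of [8]. For $\varepsilon=0$ it is their Algorithm 1.

> **The algorithm.** Replace each job $a$ by copies $a^1,\dots,a^m$, each ranking the workers as $a$ does. Worker $w$ gives $a^i$ the *value* $U(w,a)-(i-1)\varepsilon$ and accepts the copies of positive value. She ranks them by value, breaking ties first in favour of smaller $i$ and then by a fixed order of the jobs. Compute a stable matching $\sigma$ of this market by worker-proposing Gale–Shapley. Output $\nu_i=\{(w,a):\sigma(w)=a^i\}$ for a uniformly random $i\in[m]$.

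Only the analysis below is new. Other properties of the algorithm, such as its incentive compatibility [8, Theorem 4], are therefore unaffected.

**Theorem 2** ([8, Theorems 3 and 5])**.** *Let $m=\lfloor\log_2N\rfloor+2$. Every $\nu_i$ is internally stable, and every worker $w$ has expected utility at least $U_\varepsilon^*(w)/m-\varepsilon$.*

*Proof.* If $w$ is matched in $\nu_i$ and $(w,a)$ blocks $\nu_i$, then $(w,a^i)$ blocks $\sigma$. Hence $\nu_i$ is internally stable.

If $\sigma(w)=a^i$, say that $w$ has *level* $i$ and put $u(w)=U(w,a)$. If $w$ is unmatched in $\sigma$, she has no level and $u(w)=0$. Her expected utility is $u(w)/m$.

Fix an $\varepsilon$-stable matching $\mu$. Call $w$ *good* if $U(w,\mu(w))\ge u(w)-\varepsilon$. We claim:

> $(*)$ If $\mu(w)=a$ and $w$ prefers $a^i$ to $\sigma(w)$, then $a^i$ is held in $\sigma$ by a good worker.

Indeed, since $\sigma$ is stable, $a^i$ is held by some $w'\succ_a w$. Since $\mu$ is $\varepsilon$-stable, $u(w')=U(w',a)\le U(w',\mu(w'))+\varepsilon$.

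Let $x_i$ be the number of good workers of level at least $i$. A good worker $w$ of level $j>i$ satisfies
$$U(w,\mu(w))-(i-1)\varepsilon\ \ge\ u(w)-(j-1)\varepsilon\ >\ 0.$$
So she is matched in $\mu$, and by the tie-breaking rule she prefers $\mu(w)^i$ to $\sigma(w)$. Distinct workers give distinct copies $\mu(w)^i$. By $(*)$, at least $x_{i+1}$ good workers have level exactly $i$. That is,
$$x_i\ge2x_{i+1}.\tag{2}$$

Hence $x_m\le N/2^{m-1}<1$, so no good worker has level $m$. By $(*)$, no worker $w$ matched in $\mu$ prefers $\mu(w)^m$ to $\sigma(w)$. Thus
$$u(w)\ge U(w,\mu(w))-(m-1)\varepsilon,$$
which also holds trivially if $w$ is unmatched in $\mu$. Divide by $m$ and maximise over $\mu$. $\blacksquare$

The same count nearly attains the bound of Theorem 1 in polynomial time. We use Kőnig's theorem [7]: the edges of a bipartite multigraph of maximum degree at most $m$ can be partitioned into $m$ matchings. The usual alternating-path proof finds such a partition in polynomial time.

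**Proposition 3.** *For every integer $L\ge1$, one can compute, in time polynomial in $L$ and the input size, a lottery over internally stable matchings with ratio at most $(1+1/L)(1+\ln N)$. For $L=N$ this is at most $\ln N+2$.*

*Proof.* Replace each worker by $L$ clones, placed consecutively in every job's ranking. Compute $\sigma$ as above, with $\varepsilon=0$ and
$$m=L+1+\lfloor(L+1)\ln N\rfloor.$$
Fix a stable matching $\mu$ of the original market. Call a clone $c$ of $w$ good if $U(w,\mu(w))\ge u(c)$, and let $x_i$ count the good clones of level at least $i$.

Statement $(*)$ still holds. If $\mu(w)=a$ and a clone of $w$ prefers $a^i$ to its outcome in $\sigma$, then $a^i$ is held by a clone of $w$ or of some $w'\succ_a w$. In both cases the holder is good.

The good clones of level greater than $i$ belong to at least $\lceil x_{i+1}/L\rceil$ different workers. So (2) becomes
$$x_i\ge x_{i+1}+\lceil x_{i+1}/L\rceil.$$
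Suppose $x_m\ge1$. Then $x_{m-L+1}\ge L$. Since $\ln(1+1/L)\ge1/(L+1)$, we get
$$x_1\ge L(1+1/L)^{m-L}>LN,$$
which exceeds the number of clones. Hence $x_m=0$, and $(*)$ gives $u(c)\ge U(w,\mu(w))$ for every clone $c$ of every worker $w$. As $\mu$ was arbitrary, $u(c)\ge U^*(w)$.

Now draw one edge $wa$ for each clone of $w$ that holds a copy of $a$. This bipartite multigraph has maximum degree at most $m$. Partition it into $m$ matchings and choose one uniformly. Worker $w$ has expected utility at least $LU^*(w)/m$, and $m/L\le(1+1/L)(1+\ln N)$.

Each of these matchings is internally stable. If it contained edges $wa$ and $w'b$ with $w\succ_b w'$ and $U(w,b)>U(w,a)$, the corresponding clone of $w$ and copy of $b$ would block $\sigma$. $\blacksquare$

## 4. The constant is sharp

**Theorem 4.** *There are markets with $N$ workers and $R_{\mathcal M}\ge(1-o(1))\ln N$, in which all utilities are $0$ or $1$ and all jobs use the same ranking. Hence the worst-case values of both $R_{\mathcal M}$ and $R_{\mathcal I}$ are $(1+o(1))\ln N$.*

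Call a market *full* if its utilities are $0$ or $1$, its jobs share one ranking, and every worker is matched in some stable matching. In a full market $U^*(w)=1$ for all $w$, while every matching has total utility at most $K$. So
$$R_{\mathcal M}\ge N/K.\tag{3}$$
Note also that with utilities $0$ and $1$, only unmatched workers can be in blocking pairs.

**Lemma 5.** *Let $t\ge2$. Suppose there is a full market with $N$ workers and $K$ jobs, where $(t-1)!$ divides $K$. Then there is a full market with $tK$ jobs and $tN+tK(H_t-1)$ workers.*

*Proof.* Take disjoint copies $I_1,\dots,I_t$ of the market, with no accepted pairs between different copies. Label the jobs of $I_s$ bijectively by the pairs $(\pi,c)$, where $\pi=(\pi_1,\dots,\pi_t)$ is a permutation of $[t]$ with $\pi_1=s$, and $c\in[K/(t-1)!]$.

For each $j=2,\dots,t$, partition all $tK$ jobs into *$j$-groups*. Two jobs are in the same $j$-group if they have the same $c$ and their permutations differ by a cyclic rotation of the first $j$ entries. Each $j$-group has $j$ jobs.

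For every group, add a new worker who accepts exactly the jobs of that group. This adds $\sum_{j=2}^t tK/j=tK(H_t-1)$ workers. The common ranking lists the new workers first, in decreasing order of $j$. The old workers follow, with each copy keeping its internal order.

To see that this market is full, fix $s\in[t]$ and a stable matching $\mu$ of $I_s$. Every job $(\pi,c)$ outside $I_s$ has $\pi_j=s$ for exactly one $j\ge2$. Extend $\mu$ by giving this job to the worker of its $j$-group.

Call a $j$-group *active* if $s$ is among the first $j$ entries of its permutations. An active $j$-group contains exactly one job with $\pi_j=s$, and an inactive one contains none. So the extension is a matching, and the new workers it matches are exactly those of the active groups.

The extension is stable. Consider any job $(\pi,c)$, and let $j\ge1$ satisfy $\pi_j=s$. For every $j'>j$, its $j'$-group is active, so the worker of that group is matched.

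* If $j\ge2$, these are the only workers who accept the job and outrank its partner.
* If $j=1$, these are all the new workers who accept the job. The old workers who accept it lie in $I_s$, and they do not block with it because $\mu$ is stable.

Every group is active for some $s$, and every worker of $I_s$ is matched by some choice of $\mu$. Thus the new market is full. $\blacksquare$

*Proof of Theorem 4.* Fix $t\ge2$. Start with $(t-1)!$ workers, each accepting only her own private job, and apply Lemma 5 $d$ times. The result is a full market with
$$K_d=(t-1)!\,t^d,\qquad N_d/K_d=1+d(H_t-1).$$

Given a large $N$, take the largest $d$ with $N_d\le N$. Add $N-N_d$ further workers, each with a private job. The original $N_d$ workers still have share $1$ and still compete for $K_d$ jobs, so $R_{\mathcal M}\ge N_d/K_d$ as in (3).

For fixed $t$ we have $\ln N_d=d\ln t+O_t(\log d)$, so $d=(1+o(1))\ln N/\ln t$. Therefore
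$$R_{\mathcal M}\ge\Big(\frac{H_t-1}{\ln t}-o(1)\Big)\ln N.$$
Since $(H_t-1)/\ln t\to1$ as $t\to\infty$, the lower bound follows. Theorem 1 gives the matching upper bound. $\blacksquare$

For $t=2$ this is the construction of [8, Theorem 2]. The same binary recursion appears in house allocation, where [1] credits it to Henze, Jaume and Keszegh.
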